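\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FE}{\mathfrak{E}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FN}{\mathfrak{N}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CHom}{{\mathcal{H} om}}
\newcommand{\tr}{{\mathrm{tr}}}
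\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\At}{{\mathrm{At}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced wall-crossing without master spaces]{Reduced quasimap wall-crossing on a $K3$ surface without master spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we give a short proof of Nesterov's reduced wall-crossing formula for quasimaps to a moduli space of sheaves on a $K3$ surface, in all genera and with arbitrary descendent insertions. We show that the jump across a wall is determined by the product of the virtual class with the divisor of rational tails, and we compute this product. Neither curves with entangled tails nor a master space are needed.
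\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $M$ be a projective moduli space of stable sheaves on a $K3$ surface $S$. The spaces $Q^\epsilon_{g,N}(M,\beta)$ of $\epsilon$-stable quasimaps \cite{N} parametrise stable maps to $M$ when $\epsilon$ is large, and sheaves on threefolds $S\times C$ when $\epsilon$ is small. In \cite[Theorem 3.7]{NK3}, Nesterov determined how their reduced invariants depend on $\epsilon$. They jump only at $\epsilon=1/\deg(\beta)$, and the jump is a multiple of an integral over constant maps,
\begin{equation}\label{intro}
\langle\,\cdots\rangle^{\epsilon_-}_{g,N,\beta}-\langle\,\cdots\rangle^{\epsilon_+}_{g,N,\beta}=\mu_\beta\cdot\langle\,\cdots,\mathbf{1}\rangle^{\infty}_{g,N+1,0}.
\end{equation}
All applications in \cite{NK3}, including the one to the Igusa cusp form conjecture, come from this formula.

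The proof in \cite{NK3} has two parts. The semiregularity cosection is shown to be surjective with the help of non-commutative deformations of $S$. The formula is then obtained from Zhou's theory \cite{YZ}. There, one repeatedly blows up the stack of curves to entangle the rational tails, builds a master space over the result, proves that it is proper, and identifies the virtual classes and normal bundles of its fixed loci. We know of no other proof. Recently, Stephens \cite{St} proposed an approach to the $K$-theoretic wall-crossing for $\p^m$ which replaces the master space by a good moduli space and two $\Theta$-stratifications.

Our aim is to prove (\ref{intro}) without any of these constructions. The precise statement is Theorem \ref{main}. It has the same generality as in \cite{NK3}, and it includes perverse quasimaps, i.e.\ stable pairs.

\subsection{Boundary divisor}
At a wall $1/d_0$, rational tails of degree $d_0$ are exchanged for base points of length $d_0$. Allowing both, we get an Artin stack $\FQ$ that contains the two moduli spaces as open substacks. It carries a reduced class $[\FQ]^\red$ and a divisor class $\delta$, given by curves with such a tail.

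An embedding $M\subset\p^m$ induces a proper map from $\FQ$ to the analogous stack $\FP$ for $\p^m$. Capping $[\FQ]^\red$ with the insertions and pushing forward, we obtain a Borel--Moore class
\[\xi\in H_0(\FP).\]
The two invariants are the degrees of the restrictions of $\xi$ to two open substacks $P^\pm\subset\FP$. The main observation of this article is Proposition \ref{kernel}:
\[\text{if }\ \delta\cap\xi=0,\ \text{ then $\xi$ is a linear combination of points of } P^+\cap P^-.\]
This statement involves neither sheaves nor virtual classes. It reduces the wall-crossing to the computation of $\delta\cap\xi$, for which we split off a single tail, however many the curve has. There are two cases.
\begin{itemize}
\item If $\deg(\beta)>d_0$, the tail and the rest of the curve each provide a surjective cosection. Hence $\delta\cap\xi=0$.
\item If $\deg(\beta)=d_0$, the rest of the curve is contracted. A dimension count then gives the right-hand side of (\ref{intro}).
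\end{itemize}

\subsection{Strategy}
From \cite{N}, we take only the foundations that define the invariants; they are listed in Section \ref{prelim}. We also use the cone reduction of Kiem--Li \cite{KiL}. Virtual localisation appears only in the definition of $\mu_\beta$. No result of \cite{NK3} or \cite{YZ} is used.

Several ideas are borrowed. The stack of semistable quasimaps appears in \cite{YZ}, and $\FP$ is the subject of \cite{St}. Comparing virtual classes inside spaces of quasimaps to $\p^m$ goes back to Ciocan-Fontanine--Kim \cite{CFK}. Our Lemma \ref{injective} is a variant of the Atiyah--Bott argument for the splitting of Gysin sequences \cite{AB}. The vanishing caused by two cosections is found in \cite[Section 3.9]{MPT}, and \cite{NK3} applies it to fixed loci of the master space.

The cosection itself is that of \cite{NK3}. We view it as the pairing with the derivative of the quasimap, as is done for stable maps in \cite[Section 6]{KiL} and for stable pairs in \cite{MPT,Ob}. Its surjectivity then reduces to Atiyah's observation that a bundle with a connection has degree zero \cite{At}, so $S$ need not be deformed.

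\subsection{Notation and conventions}
The base field is $\BC$, and coefficients are rational. We write $\FM_{g,N}$ for the stack of prestable curves, and $z$ for the equivariant Euler class of the weight one representation of $\BC^*$.

For a quotient stack of finite type, $H_*$ denotes Borel--Moore homology \cite[Section 2.8]{EG}, graded so that a cycle of dimension $n$ lies in $H_{2n}$. It is a module over cohomology, and it has proper representable pushforwards and the long exact sequence of a closed substack. It can be non-zero in negative degrees, but not for a proper Deligne--Mumford stack. For example, for
\[\CA:=[\BA^1/\BC^*]\]
we have $H_*(\CA)=\BQ[t]\cap[\CA]$, where $t\cap[\CA]=[B\BC^*]\in H_{-2}(\CA)$. Virtual classes are constructed in the Chow groups of \cite{Kr} and then mapped to $H_*$.

\section{Semiregularity map}

\subsection{Preliminaries}\label{prelim}
We keep the assumptions of \cite{NK3}. Thus $S$ is a polarised $K3$ surface, and $\mathbf v\in K_{\mathrm{num}}(S)$ is a class of positive rank for which semistability implies stability, such that $\chi(\mathbf v\cdot\mathbf u)=1$ for some $\mathbf u\in K_0(S)$. The moduli space $M=M(\mathbf v)$ of stable sheaves is smooth, connected and projective. It is open in the rigidified stack $\FX$ of all sheaves in the class $\mathbf v$. If $M=S^{[n]}$, we also allow $\FX$ to be the perverse stack of \cite[Section 6.3]{N}.

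A \textit{quasimap} is a map $f\colon C\to\FX$ from a prestable marked curve which sends all but finitely many smooth unmarked points to $M$. The exceptions are its \textit{base points}. The universal family associated to $\mathbf u$ pulls back to a perfect complex $F$ on $S\times C$. The \textit{class} $\beta$ of $f$ records the degrees of determinant line bundles,
\[\beta(u)=\deg\det Rp_{C*}(F\otimes u),\qquad u\in K_0(S),\quad \chi(\mathbf v\cdot u)=0.\]

Stability is defined with respect to a determinant line bundle $\CL=\CL_\beta$ on $\FX$, and $\deg(\beta):=\deg f^*\CL$. For a base point $p$, let $f_p$ be the quasimap that agrees with $f$ away from $p$ and sends $p$ to $M$. The \textit{length} of $p$ is
\[\ell(p)=\deg f^*\CL-\deg f_p^*\CL.\]
A quasimap is \textit{$\epsilon$-stable} if $\omega_{C,\log}\otimes f^*\CL^{\epsilon}$ is ample and $\epsilon\ell(p)\leq1$ for all $p$. The following facts are proved in \cite[Sections 3--6]{N}.
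\begin{itemize}
\item[(F1)] The line bundle $\CL$ is ample on $M$, and base points of quasimaps of class $\beta$ have positive length.
\item[(F2)] The moduli spaces $Q^\epsilon_{g,N}(M,\beta)$ are proper Deligne--Mumford stacks.
\item[(F3)] The deformation theory of maps to $\FX$ gives them a perfect obstruction theory over $\FM_{g,N}$, with virtual tangent complex
\[\BE=R\CHom_\pi(F,F)_0[1].\]
Here $\pi$ is the projection from the universal threefold $S\times\CC$, and the subscript denotes the traceless summand.
\end{itemize}
As for any mapping stack, the obstruction theory is defined without reference to stability and is functorial for restriction to subcurves.

Let $\FQ_{g,N}(\beta)$ be the stack of all quasimaps of class $\beta$. It is representable over $\FM_{g,N}$, since an automorphism of $f$ over the identity of $C$ is trivial on the dense subset $f^{-1}(M)$. Every quasimap becomes $0^+$-stable once enough markings are added. Hence the maps
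\begin{equation}\label{charts}
Q^{0^+}_{g,N'}(M,\beta)\to\FQ_{g,N}(\beta),\qquad N'\geq N,
\end{equation}
which forget markings without stabilising, form a smooth cover. In particular, (F3) also holds for $\FQ_{g,N}(\beta)$.

The complex $R\CHom_{p_C}(F,F)_0[1]$ on $C$ has rank $\dim M$. By Serre duality on $S$, it is self-dual, so it has degree zero. By Riemann--Roch,
\begin{equation}\label{rank}
\mathrm{rk}\,\BE=(1-g)\dim M.
\end{equation}

\subsection{Surjective cosection}
Consider a family of quasimaps with domain $\CC$. Let $r\colon\Omega\to\omega$ be the natural map from the relative differentials of $\CC$ to its relative dualising sheaf. We use the same symbols for their pullbacks to $S\times\CC$. Let
\[\At(F)\in\Ext^1(F,F\otimes\Omega)\]
be the Atiyah class in the direction of the curve. We denote its traceless part by $\kappa$, and put $\bar\kappa=r\circ\kappa\in\Ext^1(F,F\otimes\omega)_0$. Having fixed a symplectic form on $S$, we define
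\[\sigma\colon h^1(\BE)\to R^3\pi_*\omega\cong\CO,\qquad e\mapsto\tr(\bar\kappa\circ e).\]
Up to sign, this is the semiregularity map of \cite{NK3}. The Atiyah class in the direction of $S$ does not contribute to the latter, because $H^2(S,\Omega^1_S)=0$.

\begin{lemma}\label{surjective}
If $\beta\neq0$, then $\sigma$ is surjective.
\end{lemma}

\textit{Proof.} It is enough to check this at a closed point. By Serre duality on $S\times C$, if $\sigma$ vanishes there, then $\bar\kappa=0$. This means that
\[r\circ\At(F)=\mathrm{id}_F\otimes a\quad\text{for some}\quad a\in H^1(S\times C,\omega_C)=H^1(C,\omega_C).\]
For a vector bundle $B$ on $S$, put $F_B=Rp_{C*}(F\otimes B)$. The Atiyah class along $C$ is induced by the first-order neighbourhood of the diagonal of $C$, so it commutes with the functor $F\mapsto F_B$. Hence $r\circ\At(F_B)=\mathrm{id}\otimes a$. The trace of the left-hand side is the first Chern class of $\det F_B$ in $H^1(C,\omega_C)\cong\BC$, which is its degree. We obtain
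\[\deg\det F_B=a\cdot\chi(\mathbf v\cdot B)\]
for all $B$. By linearity, $\beta=0$. \qed
\medskip

Assume that $\beta\neq0$. Let $\FE=h^1/h^0(\BE)$, and let $\FE_\red\subset\FE$ be the kernel of $\sigma$. By Lemma \ref{surjective}, it is a vector bundle stack.

\begin{lemma}\label{cone}
The intrinsic normal cone of $\FQ_{g,N}(\beta)$ over $\FM_{g,N}$ is supported in $\FE_\red$.
\end{lemma}

\textit{Proof.} We may work on the charts (\ref{charts}). By \cite[Proposition 4.3]{KiL}, the relative cone of a Deligne--Mumford stack over a smooth Artin stack is supported in the kernel of a surjective cosection, provided that the cosection kills the image of the tangent sheaf of the base.

A local section of this tangent sheaf gives a class $\theta\in\Ext^1(\Omega,\CO)$, and its image in $h^1(\BE)$ is $\theta\circ\kappa$. Up to sign, $\tr(\bar\kappa\circ\theta\circ\kappa)$ is the image of
\[\tr(\kappa\circ\kappa)\in H^2(S\times\CC,\Omega\otimes^L\Omega)\]
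under the composition
\[\Omega\otimes^L\Omega\xrightarrow{1\otimes r}\Omega\otimes\omega\xrightarrow{\theta\otimes1}\omega[1].\]
Since $\kappa$ has odd degree, $\tr(\kappa\circ\kappa)$ changes sign when the two factors are swapped. It therefore suffices to show that $1\otimes r$ is invariant under the swap.

The target of $1\otimes r$ is a sheaf, so this can be checked on the underived tensor product. It is clear away from the nodes. Near a node $xy=t$, we have $r(dx)=x\eta$ and $r(dy)=-y\eta$ for a generator $\eta$ of $\omega$. Hence
\[dx\otimes r(dy)-dy\otimes r(dx)=-(y\,dx+x\,dy)\otimes\eta=0,\]
as required. \qed

\subsection{Reduced classes}\label{redclass}
Let $\FN$ be a smooth stack over $\FM_{g,N}$, and let $\FY$ be a finite-type open substack of $\FQ_{g,N}(\beta)\times_{\FM_{g,N}}\FN$. By Lemma \ref{cone}, the cone $\FC_{\FY/\FN}$ is supported in $\FE_\red$. We set
\[[\FY]^\red:=0^!_{\FE_\red}[\FC_{\FY/\FN}].\]
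For $\FY=Q^\epsilon_{g,N}(M,\beta)$, this is the Kiem--Li reduced class used in \cite{NK3}. These classes are compatible with open restriction, and with pullback along smooth maps and regular local immersions $\FN'\to\FN$. Indeed, this is already true for the classes of the cones, see the proof of \cite[Proposition 7.2]{BeFa}.

\section{Semistable quasimaps}

\subsection{Passing to a projective space}
Fix a class $\beta\neq0$ of degree $d$, and a wall $\epsilon_0=1/d_0$. Replacing $\CL$ by a power only rescales degrees, lengths and $\epsilon$. We may therefore assume that $d_0\geq2$, and that sections $s_0,\dots,s_m$ of $\CL|_M$ embed $M$ into $\p^m$.

Let $\FP_{g,N}(d)$ be the stack of all quasimaps to $\p^m$ of degree $d$. Its objects are prestable marked curves with a line bundle $L$ of degree $d$ and $m+1$ sections, whose common zeros are finitely many smooth unmarked points. The length of a point is the common order of vanishing. The $\epsilon$-stable loci $Q^\epsilon_{g,N}(\p^m,d)$ are proper Deligne--Mumford stacks \cite[Theorem 7.1.6]{CFKM}.

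\begin{lemma}\label{iota}
Give $\FQ_{g,N}(\beta)$ its reduced stack structure. Then
\[\iota\colon\FQ_{g,N}(\beta)\to\FP_{g,N}(d),\qquad f\mapsto(f^*\CL,f^*s_0,\dots,f^*s_m)\]
is a proper representable morphism. It preserves the marked curve, the degrees of its components, and the base points with their lengths.
\end{lemma}

\textit{Proof.} The sections $f^*s_j$ are defined away from the base points. For a base point $p$, the identification of $f$ with $f_p$ on $C\setminus p$ extends to an isomorphism $f^*\CL\cong f_p^*\CL(\ell(p)p)$. By (F1), the sections extend over $p$, and their common order of vanishing is $\ell(p)>0$.

Now consider a family over a reduced base. \'Etale locally, its base locus lies in a relative Cartier divisor $D$ which is finite over the base, and $f^*s_j$ is a section of $f^*\CL(nD)$ for some $n$. Its polar part lies in $f^*\CL(nD)|_{nD}$, so it is a section of a vector bundle on the base. It vanishes at every closed point, hence it vanishes. This defines $\iota$, and $\iota$ is representable because its source is representable over $\FM_{g,N}$.

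Properness can be checked on the smooth cover of $\FP_{g,N}(d)$ analogous to (\ref{charts}). Up to nilpotents, $\iota$ then becomes a map
\[Q^{0^+}_{g,N'}(M,\beta)\to Q^{0^+}_{g,N'}(\p^m,d)\]
between proper Deligne--Mumford stacks. \qed
\medskip

Nilpotents do not affect homology, so we can push classes forward along $\iota$.

\subsection{The stack on the wall}\label{wall}
From now on, we assume that
\begin{equation}\label{assumption}
2g-2+N+\epsilon_0d>0.
\end{equation}
Let $\epsilon_-<\epsilon_0<\epsilon_+$ be sufficiently close to $\epsilon_0$. For a subcurve $C'$ of the domain of a quasimap, put
\[w(C')=\deg\omega_{C,\log}|_{C'}+\epsilon_0\deg L|_{C'}.\]
Then (\ref{assumption}) says that $w(C)>0$.

\begin{definition}
A \textit{tail} is an unmarked smooth rational component of degree $d_0$ with exactly one node. A base point is \textit{long} if its length is $d_0$. A quasimap is \textit{semistable} if all lengths are at most $d_0$, and $w>0$ on every component which is not a tail.
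\end{definition}

Since $w(C)>0$, tails are pairwise disjoint, and they are exactly the components of positive degree with $w=0$. The condition on $w$ therefore says that $\omega_{C,\log}\otimes L^{\epsilon_+}$ is ample. It follows that semistable quasimaps form open substacks of finite type,
\[\FP\subset\FP_{g,N}(d),\qquad\FQ=\iota^{-1}(\FP)\subset\FQ_{g,N}(\beta).\]
They are quotient stacks, because a basis of sections of a high power of this ample bundle rigidifies their objects. They contain
\[P^\pm=Q^{\epsilon_\pm}_{g,N}(\p^m,d),\qquad Q^\pm=Q^{\epsilon_\pm}_{g,N}(M,\beta)=\iota^{-1}(P^\pm).\]
Namely, $P^-$ is the locus without tails, and $P^+$ is the locus without long base points.

Let $\FM$ be the stack of prestable curves with a non-negative degree attached to each component, of total degree $d$, such that $w>0$ away from the tails. It is \'etale over $\FM_{g,N}$ \cite{Co}. Let
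\[\nu\colon\widetilde\Delta\to\FM\]
be the smooth stack of such curves with a chosen tail. A tail cannot break in $\FM$, since each component of its limit would have $w=0$ and so be a tail. Hence $\nu$ is finite, and it is the normalisation of a normal crossing divisor $\Delta$. We put
\[\delta=c_1(\CO(\Delta))=\nu_*1\in H^2(\FM),\]
and we use the same letter for the pullbacks of this class to $\FP$ and $\FQ$.

\subsection{Long base points}
Let $\FZ=\FP\setminus P^+$. We denote by $\FZ_k$ and $\FZ_{\leq k}$ the loci in $\FZ$ with exactly $k$ and with at most $k$ long base points. Long base points cannot collide, so $\FZ_{\leq k}$ is open in $\FZ$. Put
\[P_k=Q^{\epsilon_+}_{g,N+k}(\p^m,d-kd_0).\]

\begin{lemma}\label{strata}
There is a finite representable map $\rho_k\colon P_k\times\CA^k\to\FZ_k$, defined up to nilpotents, whose fibers are the orderings of the long base points. The $i$-th long base point lies on a tail exactly over the origin of the $i$-th factor $\CA$, and the coordinate of that factor smooths the node of this tail. In particular,
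\[H_*(\FZ_k)=\big(H_*(P_k)[t_1,\dots,t_k]\big)^{\Sigma_k},\]
where $\Sigma_k$ is the symmetric group.
\end{lemma}

\textit{Proof.} Consider the stack of semistable quasimaps with at most $k$ long base points, together with distinct points $y_1,\dots,y_k$ such that the sections vanish on the divisor $d_0\sum y_i$. It is closed in the $k$-th power of the universal curve. Hence it is finite over $\FZ_k$, with the stated fibers.

Divide the sections by the equation of $d_0\sum y_i$, and regard the $y_i$ as markings. This operation is reversible and does not change $w$. The result has no long base points. It is $\epsilon_+$-stable, except that a tail containing $y_i$ has turned into a \textit{bubble}, i.e.\ a rational component of degree zero whose special points are $y_i$ and one node.

Allowing one bubble at a marking multiplies a moduli stack of curves by $\CA$. This is the standard description of expansions of length at most one \cite{ACFW}: the family over $\CA$ is the blow-up of $C\times\BA^1$ at $(y_i,0)$, and the inverse contracts the bubble and records the smoothing parameter of its node. The line bundle is trivial on the bubbles, so it descends along the contraction together with its sections. Our stack is therefore $P_k\times\CA^k$. \qed

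\begin{lemma}\label{injective}
The class $\delta$ acts injectively on $H_*(\FZ)$.
\end{lemma}

\textit{Proof.} A cohomology class on $\FP$ pulls back to $H^*(P_k)[t_1,\dots,t_k]$. We call its component in $H^0(P_k)[t_1,\dots,t_k]$ the \textit{leading term}. Filtering $H_*(P_k)$ by degree, we see that the class acts injectively on $H_*(\FZ_k)$ if its leading term is a non-zero element of $\BQ[t_1,\dots,t_k]$, and nilpotently if its leading term is zero.

The leading term is computed at the origin of $\CA^k$. There, the curve has $k$ tails $R_i$ with nodes $q_i$ which are rotated by $(\BC^*)^k$, and the remaining subcurve $C'$ is fixed. The fiber of $\CO(\Delta)$ is the tensor product of the lines that smooth the nodes of the tails. Hence $\delta$ has the leading term $t_1+\dots+t_k$, and it acts injectively on each $H_*(\FZ_k)$.

To pass from the strata to their union, we use the perfect complex $K$ on $\FP$ with fibers $R\Gamma(C,\omega_C^\vee)$. Consider the sequence
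\[0\to\bigoplus_{i=1}^kT_{R_i}(-2q_i)\to\omega_C^\vee\to\omega_C^\vee|_{C'}\to0.\]
The torus acts trivially on the last term, and $R\Gamma(T_{R_i}(-2q_i))$ is a line of weight $-t_i$. So the total Chern class of $K$ has the leading term $\prod_{i=1}^k(1-t_i)$. It follows that $c_k(K)$ acts injectively on $H_*(\FZ_k)$, and nilpotently on $H_*(\FZ_j)$ for $j<k$. By the long exact sequences, it also acts nilpotently on $H_*(\FZ_{\leq k-1})$.

The connecting map $H_{*+1}(\FZ_{\leq k-1})\to H_*(\FZ_k)$ commutes with $c_k(K)$, and must therefore vanish. We obtain exact sequences
\[0\to H_*(\FZ_k)\to H_*(\FZ_{\leq k})\to H_*(\FZ_{\leq k-1})\to0,\]
and the claim follows by induction on $k$. \qed

\subsection{Classes killed by the boundary divisor}
Let $U=P^+\cap P^-$.

\begin{lemma}\label{points}
Every $\BC$-point of $U$ is closed in $\FP$, and every connected component of $P^+$ meets $U$.
\end{lemma}

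\textit{Proof.} We use the usual contraction $c\colon\FP\to P^-$, see \cite[Proposition 2.21]{To} and \cite[Section 3.2]{St}. The line bundle $\omega_{C,\log}^{d_0}\otimes L$ contracts precisely the divisor $\mathcal R$ of tails in the universal curve, and $L(d_0\mathcal R)$ descends together with its sections. The map $c$ is the identity on $P^-$, and it turns each tail into a long base point. For $u\in U$, we therefore have $c^{-1}(u)=\{u\}$, which proves the first claim.

Now take a point of $P^+$. After acting by a general element of the connected group $\mathrm{GL}_{m+1}$, we may assume that the first section vanishes only at finitely many smooth unmarked points. By Bertini's theorem, we may also assume that each zero $p$ has multiplicity $\max(1,\ell(p))<d_0$. We can then scale the other sections to zero without leaving $P^+$. What remains is a marked curve with a divisor in its smooth locus. Smoothing the nodes and carrying the divisor along, we reach a point of $U$. \qed
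\medskip

By the lemma, a point $u\colon\Spec\BC\to U$ is finite over $\FP$, so it has a class $[u]\in H_0(\FP)$. For $\xi\in H_0(\FP)$, let $\deg_\pm(\xi)\in\BQ$ be the degree of its restriction to $P^\pm$.

\begin{proposition}\label{kernel}
The kernel of $\delta\colon H_0(\FP)\to H_{-2}(\FP)$ is spanned by the classes of points of $U$. In particular, if $\delta\cap\xi=0$, then
\[\deg_-(\xi)=\deg_+(\xi).\]
\end{proposition}

\textit{Proof.} Clearly, $\delta\cap[u]=0$ and $\deg_\pm[u]=1$. Conversely, suppose that $\delta\cap\xi=0$. By Lemma \ref{points}, the points of $U$ span $H_0(P^+)$. After subtracting a linear combination of them, we may assume that $\xi|_{P^+}=0$. We claim that then $\xi=0$.

Consider the exact sequence
\[H_{j+1}(P^+)\to H_j(\FZ)\xrightarrow{i_*}H_j(\FP)\to H_j(P^+).\]
For $j=0$, it shows that $\xi=i_*\eta$ for some $\eta\in H_0(\FZ)$. For $j=-2$, it shows that $i_*$ is injective, because $H_{-1}(P^+)=0$. Hence $\delta\cap\eta=0$, and $\eta=0$ by Lemma \ref{injective}. \qed

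\section{Reduced wall-crossing}

\subsection{Invariants}
For $\gamma_1,\dots,\gamma_N\in H^*(M)$ and integers $k_i\geq0$, the reduced descendent invariants are
\[\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N}\rangle^\epsilon_{g,N,\beta}=\int_{[Q^\epsilon_{g,N}(M,\beta)]^\red}\alpha,\qquad\alpha=\prod_{i=1}^N\ev_i^*(\gamma_i)\psi_i^{k_i}.\]
In the class $\beta=0$, one uses the ordinary virtual class. If $\BH$ denotes the Hodge bundle, this gives
\begin{equation}\label{constant}
\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N},\mathbf 1\rangle^\infty_{g,N+1,0}=\int_{\Mbar_{g,N+1}\times M}\alpha\cdot e(\BH^\vee\boxtimes T_M).
\end{equation}

Let $V$ be the Vertex space. It parametrises quasimaps $\p^1\to\FX$ of class $\beta$ which send $\infty$ to $M$, and it comes with the evaluation $\ev\colon V\to M$ at $\infty$. The group
\[G=\mathrm{Aut}(\p^1,\infty)=\BC\rtimes\BC^*\]
acts on $V$, and $[V/G]$ is the locus of smooth domains in $\FQ_{0,1}(\beta)$. As in \cite{NK3}, $\BC^*$ acts on $T_0\p^1$ with weight one. Section \ref{redclass} provides a $G$-equivariant class $[V]^\red$. By (\ref{rank}), it has dimension $\dim M+1$.

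The fixed locus $V^{\BC^*}$ is proper by Lemma \ref{iota}, since the corresponding fixed locus for $\p^m$ is $\p^m$ itself. We can thus define a pushforward by $\BC^*$-localisation,\footnote{In \cite{NK3}, the localisation of $[V]^\red$ is written as $[V^{\BC^*}]^\red/e_{\BC^*}(\mathcal N^{\mathrm{vir}})$. The two agree by the localisation formula for cosection-localised classes \cite[Section 3]{CKL}. Apply it to $V\times\BA^1$ with the cosection $y\sigma$, where $y$ is a coordinate of weight zero on $\BA^1$. By definition, the cosection-localised class is then $-[V]^\red$, and likewise for the fixed locus.}
\[I_\beta(z)=\ev_*[V]^\red\in H^*(M)[z^{\pm1}].\]
This class is homogeneous of complex degree $-1$. Hence
\[[zI_\beta(z)]_{z^{\geq0}}=\mu_\beta\cdot\mathbf 1\]
for a number $\mu_\beta\in\BQ$. Equivalently, for any point $x\in M$,
\begin{equation}\label{mu}
x^*I_\beta(z)=\mu_\beta/z.
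\end{equation}

\subsection{Splitting off a tail}
Let $\FD=\FQ\times_\FM\widetilde\Delta$ be the stack of semistable quasimaps with a chosen tail. By Section \ref{redclass},
\begin{equation}\label{boundary}
\delta\cap[\FQ]^\red=\nu_*\nu^![\FQ]^\red=\nu_*[\FD]^\red.
\end{equation}

\begin{lemma}\label{splitting}
If $d>d_0$, then $[\FD]^\red=0$. If $d=d_0$, then $\FD=\Mbar_{g,N+1}\times[V/G]$ and
\[[\FD]^\red=e(\BH^\vee\boxtimes\ev^*T_M)\cap\big([\Mbar_{g,N+1}]\times[V/G]^\red\big).\]
\end{lemma}

\textit{Proof.} The universal curve over $\FD$ is the union of the chosen tail $\CC''$ and the complementary curve $\CC'$, which meet at a node $q$. Restriction to the two pieces gives a triangle
\begin{equation}\label{triangle}
\BE\to\BE'\oplus\BE''\to\ev_q^*T_M.
\end{equation}
Let $\sigma',\sigma''\colon h^1(\BE)\to\CO$ be induced by the cosections of the two pieces. The map $r$ factors as
\[\Omega_\CC\to\omega_{\CC'}\oplus\omega_{\CC''}\to\omega_\CC,\]
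and the second arrow is compatible with the trace maps of Serre duality. Since the Atiyah class commutes with restriction, we get
\[\sigma=\sigma'+\sigma''.\]

Suppose that $d>d_0$. Then both pieces have non-zero class. By (\ref{triangle}), $h^1(\BE)$ surjects onto $h^1(\BE')\oplus h^1(\BE'')$. So $(\sigma',\sigma'')\colon h^1(\BE)\to\CO^2$ is surjective by Lemma \ref{surjective}. The cone $\FC_{\FD/\widetilde\Delta}$ maps to the relative cones of the two stacks of quasimaps, so $\sigma'$ and $\sigma''$ both vanish on its support by Lemma \ref{cone}. The cone is thus supported in a subbundle stack of $\FE_\red$ with quotient $\CO$. Its intersection with the zero section is a multiple of $c_1(\CO)=0$.

Suppose that $d=d_0$. Then $\CC'$ has degree zero. By Lemma \ref{iota}, the quasimap on $\CC'$ is a constant map to $M$, and $\CC'$ is a stable curve by semistability. This identifies $\FD\to\widetilde\Delta$ with the product of $\Mbar_{g,N+1}$ and $[V/G]\to BG$. On $\CC'$ we have $\kappa=0$, so $\sigma=\sigma''$. The fiber of $\BE\to\BE''$ is
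\[R\Gamma(C',\CO(-q))\otimes\ev^*T_M=(\BH^\vee\boxtimes\ev^*T_M)[-1].\]
Hence $\FE_\red\to\FE''_\red$ is surjective with kernel $\BH^\vee\boxtimes\ev^*T_M$. It maps $\FC_{\FD/\widetilde\Delta}$ isomorphically onto the pullback of the cone of $[V/G]$ over $BG$. The claim is now the excess intersection formula. \qed

\subsection{Wall-crossing}

\begin{theorem}[Nesterov]\label{main}
Let $\epsilon_0=1/d_0$ be a wall with $2g-2+N+\epsilon_0\deg(\beta)>0$. If $\deg(\beta)=d_0$, then
\begin{multline*}
\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N}\rangle^{\epsilon_-}_{g,N,\beta}-\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N}\rangle^{\epsilon_+}_{g,N,\beta}\\
=\mu_\beta\cdot\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N},\mathbf 1\rangle^{\infty}_{g,N+1,0}.
\end{multline*}
If $\deg(\beta)\neq d_0$, then the left-hand side is zero.
\end{theorem}

\textit{Proof.} If $d<d_0$, there are no tails and no long base points, so $Q^+=Q^-$. Assume that $d\geq d_0$. By (\ref{rank}), the class $[\FQ]^\red$ has dimension
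\[(\dim M-3)(1-g)+N+1,\]
which is also the virtual dimension of $\Mbar_{g,N+1}(M,0)$. We may assume that $\alpha$ has this complex degree, as otherwise all terms vanish. Put
\[\xi=\iota_*\big(\alpha\cap[\FQ]^\red\big)\in H_0(\FP).\]
Since $Q^\pm=\iota^{-1}(P^\pm)$, the left-hand side of the formula is $\deg_-(\xi)-\deg_+(\xi)$.

If $d>d_0$, then $\delta\cap\xi=0$ by (\ref{boundary}) and Lemma \ref{splitting}, and Proposition \ref{kernel} gives the claim. So let $d=d_0$, and denote the number (\ref{constant}) by $A$. We proceed in three steps.
\medskip

\noindent 1. \textit{Reduction to one fiber.} The restriction of $\alpha$ to $\FD$ is pulled back from $\Mbar_{g,N+1}\times M$. There, the class $\alpha\cdot e(\BH^\vee\boxtimes T_M)$ has top degree, so it is $A$ times the class of a $\BC$-point $(C_0,x)$. Let $V_x=\ev^{-1}(x)$, and consider the one-dimensional equivariant class
\[x^![V]^\red\in H_2^G(V_x).\]
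Let $W$ be the space of quasimaps from $\p^1$ to $\p^m$ of degree $d$ which send $\infty$ to $x$. By Lemma \ref{iota}, we have a proper $G$-equivariant map $\iota\colon V_x\to W$. Gluing $\infty$ to the last marking of the constant map $C_0\to\{x\}$ defines a finite map $b\colon[W/G]\to\FP$. By (\ref{boundary}) and Lemma \ref{splitting},
\begin{equation}\label{step1}
\delta\cap\xi=A\cdot b_*\iota_*x^![V]^\red.
\end{equation}

\noindent 2. \textit{The class of the fiber.} Let $\zeta$ be the coordinate on $\p^1\setminus\infty$, and let $\tilde x\in\BC^{m+1}$ be a lift of $x$. Then $W$ is the affine space of vector-valued polynomials
\[\tilde x\zeta^d+a_1\zeta^{d-1}+\dots+a_d,\qquad a_j\in\BC^{m+1},\]
and $\BC^*$ acts on $a_j$ with weight $j$. By homotopy invariance, $H_2^G(W)=H_2^{\BC^*}(W)$ is one-dimensional. It contains the class of the closed $G$-orbit
\[O=\{\tilde x(\zeta-\lambda)^d\mid\lambda\in\BC\}\cong\BA^1,\]
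whose integral, defined by localisation, is $1/z$. By (\ref{mu}), the integral of $x^![V]^\red$ is $\mu_\beta/z$. We conclude that
\begin{equation}\label{step2}
\iota_*x^![V]^\red=\mu_\beta\cdot[O].
\end{equation}

\noindent 3. \textit{The correction term.} We have $[O/G]=B\BC^*$, and $b$ sends this point to the curve $C_0$ with a tail that carries a long base point. The same point appears in Lemma \ref{strata}. Indeed, $\FZ=\FZ_1$ and $P_1=\Mbar_{g,N+1}\times\p^m$, so $\rho_1$ restricts to a finite map
\[\rho\colon\{(C_0,x)\}\times\CA\to\FP,\]
which agrees with $b$ on $B\BC^*$. Since $\rho^*\delta=t$, we have
\[\delta\cap\rho_*[\CA]=b_*[O/G].\]
Together with (\ref{step1}) and (\ref{step2}), this yields
\[\delta\cap\big(\xi-A\mu_\beta\cdot\rho_*[\CA]\big)=0.\]
The preimage of $P^-$ under $\rho$ is the open point $\Spec\BC\subset\CA$, and the preimage of $P^+$ is empty. Thus $\deg_-(\rho_*[\CA])=1$ and $\deg_+(\rho_*[\CA])=0$. By Proposition \ref{kernel},
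\[\deg_-(\xi)-A\mu_\beta=\deg_+(\xi),\]
which is the desired formula. \qed
\medskip

If $2g-2+N\geq0$, the theorem applies to every wall. Summing over the walls relates the Donaldson--Thomas chamber to the Gromov--Witten chamber.

\begin{corollary}
If $2g-2+N\geq0$ and $\beta\neq0$, then
\begin{multline*}
\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N}\rangle^{0^+}_{g,N,\beta}-\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N}\rangle^{\infty}_{g,N,\beta}\\
=\mu_\beta\cdot\langle\gamma_1\psi^{k_1},\dots,\gamma_N\psi^{k_N},\mathbf 1\rangle^{\infty}_{g,N+1,0}.
\end{multline*}
\end{corollary}

\begin{remark}
We used only one property of the class $\alpha\in H^*(\FQ)$: if $d=d_0$, its restriction to $\FD$ is pulled back from $\Mbar_{g,N+1}\times M$. Hodge classes may therefore be inserted as well. For $(g,N)=(1,0)$, the insertion $24\,c_1(\BH)$ fixes the elliptic curve, and (\ref{constant}) becomes $\chi(M)$. This gives the wall-crossing term $\mu_\beta\cdot\chi(M)$ of \cite[Theorem 3.10]{NK3}, which enters the Igusa cusp form conjecture.
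\end{remark}

\begin{thebibliography}{ACFW13}

\bibitem[AB83]{AB}
M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[ACFW13]{ACFW}
D.~Abramovich, C.~Cadman, B.~Fantechi, and J.~Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra \textbf{41} (2013), 2346--2386.

\bibitem[Ati57]{At}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BF97]{BeFa}
K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[CK20]{CFK}
I.~Ciocan-Fontanine and B.~Kim, \emph{Quasimap wall-crossings and mirror symmetry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 201--260.

\bibitem[CKL17]{CKL}
H.-L. Chang, Y.-H. Kiem, and J.~Li, \emph{Torus localization and wall crossing for cosection localized virtual cycles}, Adv. Math. \textbf{308} (2017), 964--986.

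\bibitem[CKM14]{CFKM}
I.~Ciocan-Fontanine, B.~Kim, and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[Cos06]{Co}
K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. (2) \textbf{164} (2006), 561--601.

\bibitem[EG98]{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[KL13]{KiL}
Y.-H. Kiem and J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem[Kre99]{Kr}
A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. \textbf{138} (1999), 495--536.

\bibitem[MPT10]{MPT}
D.~Maulik, R.~Pandharipande, and R.~P. Thomas, \emph{Curves on $K3$ surfaces and modular forms}, J. Topol. \textbf{3} (2010), 937--996.

\bibitem[Nes21]{NK3}
D.~Nesterov, \emph{Quasimaps to moduli spaces of sheaves on a $K3$ surface}, arXiv:2111.11425 (2021).

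\bibitem[Nes25]{N}
D.~Nesterov, \emph{Quasimaps to moduli spaces of sheaves}, Forum Math. Pi \textbf{13} (2025), e12.

\bibitem[Obe18]{Ob}
G.~Oberdieck, \emph{On reduced stable pair invariants}, Math. Z. \textbf{289} (2018), 323--353.

\bibitem[Ste26]{St}
S.~Stephens, \emph{Strictly semistable quasimaps on the wall}, arXiv:2606.13783 (2026).

\bibitem[Tod11]{To}
Y.~Toda, \emph{Moduli spaces of stable quotients and wall-crossing phenomena}, Compos. Math. \textbf{147} (2011), 1479--1518.

\bibitem[Zho22]{YZ}
Y.~Zhou, \emph{Quasimap wall-crossing for GIT quotients}, Invent. Math. \textbf{227} (2022), 581--660.

\end{thebibliography}

\end{document}
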